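# The Cochran–Harvey theorem by nilpotent approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Harvey proved an analogue of Stallings' theorem for the torsion-free derived series. We give a short proof of their theorem, including its assertions about ranks and relative 2-complexes. Strebel's theorem and the comparison of ranks of chain complexes are not needed. We work modulo powers of the augmentation ideal, where the problem is easy, and show that these powers intersect in zero. The proof also covers finitely generated targets that are not finitely related.

## 1 Introduction

Call a group homomorphism *admissible* if it is injective on $H_1(-;\mathbb Q)$ and surjective on $H_2(-;\mathbb Q)$. Stallings [St, Theorem 7.3] showed that such a map is injective modulo each finite term of the rational lower central series. For the derived series this fails, as the abelianization of the trefoil group shows. Cochran and Harvey [CH1, Theorem 4.1] found that it holds for Harvey's *torsion-free derived series* $G^{(n)}_H$, recalled in Section 2. We prove their theorem in the following form.

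**Theorem 4.1.** *Let $\phi\colon A\to B$ be admissible. Assume that either*

*(a) $A$ is finitely generated, and $B$ is finitely related or finitely generated; or*

*(b) the pair $(K(B,1),K(A,1))$ determined by $\phi$ has the homotopy type of a relative 2-complex.*

*Then:*

1. *For every $n\le\omega$, $\phi$ induces a monomorphism $A/A^{(n)}_H\to B/B^{(n)}_H$.*
2. *In case (a), if $\phi$ is bijective on $H_1(-;\mathbb Q)$ and $n$ is finite, then $A^{(n)}_H/A^{(n+1)}_H\to B^{(n)}_H/B^{(n+1)}_H$ is injective, and these modules have equal ranks over $\mathbb Z[A/A^{(n)}_H]$ and $\mathbb Z[B/B^{(n)}_H]$ respectively.*
3. *If $\phi$ is onto, the maps in (1) are isomorphisms.*

The alternative "or finitely generated" in (a) is not in [CH1] or [CH2].

The original proof was streamlined in [CH2, Section 2], following a suggestion of that paper's referee. Both versions start from a theorem of Strebel [Str] on maps of free modules and extend it to an inequality of ranks. They apply the inequality to a relative chain complex that is finitely generated in degree two. A change-of-rings argument then compares torsion over the two group rings.

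Our proof rests on two observations.

- Derivations with values in a *nilpotent* rational module extend along any admissible map (Lemma 4.3). This is immediate from exact sequences.
- For finitely generated subgroups of $G/G^{(n)}_H$, the powers $I^k$ of the augmentation ideal intersect in zero (Proposition 3.1). This follows by interpolation.

A non-torsion class $[a]$ is detected by a derivation $d$. If $\lambda$ annihilates $[\phi(a)]$, the first observation makes $\lambda\,d(a)$ vanish modulo every power of $I$, and the second forces $\lambda=0$. So the Cochran–Harvey theorem, like that of Stallings, comes from nilpotent quotients. Beyond textbook algebra and topology we assume only the Ore property, which is already needed to define the series and the ranks.

The ingredients have precedents. Lemma 4.3 is a standard module form of Stallings' argument. For the classical Alexander module, whose ring is commutative, the passage from nilpotent quotients to ranks goes back to Hillman [Hi] and Massey [Ma]. For the derived $p$-series, whose quotients are finite $p$-groups, Cochran and Harvey gave a deduction from Stallings' theorem [CH3, Corollary 4.3]. The device in Lemma 2.1 is used for another purpose in [CH1, Section 5]. Proposition 3.1 could be assembled from the wreath product embedding of Myasnikov and Romanovskiy [MR, Proposition 5.9] and results of Hartley [Har] and Jennings [J]. We prove it directly, clearing denominators as in [MR, Section 4] and using the classical polynomial functions on a group [Pa]. What is new, to our knowledge, is the use of these ideas to prove Theorem 4.1.

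## 2 The torsion-free derived series

Modules are left modules unless stated otherwise. The involution $g\mapsto g^{-1}$ converts them to the right modules of [CH1]. For $N\lhd G$, conjugation makes $N^{ab}=N/[N,N]$ a $\mathbb Z[G/N]$-module, in which $[x]$ denotes the class of $x$.

A group $\Gamma$ is *PTFA* if it has a finite subnormal series with torsion-free abelian factors. Then $\mathbb Z\Gamma$ is a left and right Ore domain [P, pp. 591–592, 611], with a division ring of fractions $\mathcal K\Gamma\supset\mathbb Q\Gamma$. Any subgroup $P$ is again PTFA, and $\mathcal KP\subset\mathcal K\Gamma$. Over an Ore domain, the torsion elements of a module form a submodule. The *rank* of the module is the size of any maximal linearly independent subset, and it is unchanged on factoring out torsion.

Following Harvey [Ha], put $G^{(0)}_H=G$ and
$$G^{(n+1)}_H=\{x\in G^{(n)}_H : [x]\in (G^{(n)}_H)^{ab}\text{ is }\mathbb Z[G/G^{(n)}_H]\text{-torsion}\},\qquad G^{(\omega)}_H=\bigcap_{n<\omega}G^{(n)}_H .$$
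By induction, for finite $n$, the subgroup $G^{(n)}_H$ is normal, $G/G^{(n)}_H$ is PTFA, and $G^{(n)}_H/G^{(n+1)}_H$ is a torsion-free $\mathbb Z[G/G^{(n)}_H]$-module.

A *derivation* from $G$ to a $G$-module $V$ is a map satisfying $d(gh)=d(g)+g\,d(h)$. The group $H^1(G;V)$ consists of the derivations modulo the *principal* ones, $g\mapsto(g-1)v$. The defining identity has two consequences that we use freely.

- If $N\lhd G$ acts trivially on $V$, then $d$ restricts to a $\mathbb ZG$-linear map $N^{ab}\to V$.
- If $G$ is finitely generated, so is the submodule generated by $d(G)$.

**Lemma 2.1.** *Let $G\to\Gamma$ be a homomorphism to a PTFA group, with kernel $N$, and put $\mathcal K=\mathcal K\Gamma$. The values of a derivation $G\to\mathcal K$ can be prescribed arbitrarily on any $\mathbb Z[G/N]$-independent subset of $N^{ab}$. If $G$ is finitely generated, the right $\mathcal K$-vector space $H^1(G;\mathcal K)$ has finite dimension equal to the rank of $N^{ab}$.*

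*Proof of Lemma 2.1.* Let $\Lambda=\mathbb Z[G/N]\subset\mathcal K$. If $f$ is a $\Lambda$-linear map from a left ideal of $\Lambda$ to $\mathcal K$, then $\lambda^{-1}f(\lambda)$ is the same for all nonzero $\lambda$ in the ideal, since any two have a nonzero common left multiple. By Baer's criterion, $\mathcal K$ is an injective $\Lambda$-module. So $H^i(G/N;\mathcal K)=0$ for $i>0$, and the inflation–restriction sequence [HS, VI.8]
$$H^1(G/N;\mathcal K)\to H^1(G;\mathcal K)\to\operatorname{Hom}_\Lambda(N^{ab},\mathcal K)\to H^2(G/N;\mathcal K)$$
has an isomorphism in the middle.

Enlarge the given independent set to a maximal one, $S$. Evaluation $\operatorname{Hom}_\Lambda(N^{ab},\mathcal K)\to\mathcal K^S$ is onto because $\mathcal K$ is injective. It is one-to-one because $N^{ab}/\Lambda S$ is torsion. Thus $H^1(G;\mathcal K)\cong\mathcal K^S$ by evaluation on $S$. Both claims follow, since a derivation is determined by its values on generators. ∎

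## 3 An intersection theorem

The following is a version of Krull's intersection theorem. We write $I_P$ for the augmentation ideal of $\mathbb QP$.

**Proposition 3.1.** *Let $\Gamma=G/G^{(n)}_H$, with $G$ any group and $n$ finite. If $P\le\Gamma$ is finitely generated and $M\subset\mathcal K\Gamma$ is a finitely generated $\mathbb QP$-submodule, then $\bigcap_k I_P^kM=0$.*

*Proof of Proposition 3.1.* Write $I=I_P$. The left $\mathcal KP$-span of $M$ is isomorphic to some $(\mathcal KP)^m$. Right multiplication by a common denominator of the coordinates of the generators embeds $M$ in $(\mathbb QP)^m$. So it suffices to prove $\bigcap I^k=0$. We induct on $n$, the case $n=0$ being trivial.

*Step 1: if $g\ne h$ in $P$, then $g-h\notin\bigcap I^k$.* Let $\bar P$ be the image of $P$ in $\bar\Gamma=G/G^{(n-1)}_H$. If $g$ and $h$ have different images, apply the inductive hypothesis to $\mathbb Q\bar P$.

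Otherwise $g=hz$, where $z$ is a nontrivial element of the torsion-free $\mathbb Z\bar\Gamma$-module $\ker(\Gamma\to\bar\Gamma)$. Lemma 2.1 gives a derivation $d\colon\Gamma\to\mathcal K\bar\Gamma$ with $d(z)=1$. Let $L$ be the finitely generated $\mathbb Q\bar P$-module generated by $d(P)$, and extend $d$ linearly to $\mathbb QP\to L$. The derivation identity gives $d(xy)=x\,d(y)$ for $x\in\mathbb QP$ and $y\in I$, so $d(I^{k+1})\subset I_{\bar P}^kL$. By the inductive hypothesis, $d$ vanishes on $\bigcap I^k$. But $d(g-h)=h\,d(z)\ne0$.

*Step 2: interpolation.* Call a function $P\to\mathbb Q$ *polynomial* if its linear extension vanishes on some $I^k$. Polynomial functions form a vector space containing the constants, and by Step 1 they separate points. They are also closed under pointwise products. Indeed, the ring homomorphism $\mathbb QP\to\mathbb QP\otimes\mathbb QP$ given by $g\mapsto g\otimes g$ sends $I$ into $I\otimes\mathbb QP+\mathbb QP\otimes I$. It therefore sends $I^{k+l}$ into $I^k\otimes\mathbb QP+\mathbb QP\otimes I^l$. So if $f$ kills $I^k$ and $f'$ kills $I^l$, then $ff'$ kills $I^{k+l}$.

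Now let $x=\sum_{j=0}^s c_jg_j\in\mathbb QP$, with the $g_j$ distinct and $c_0\neq0$. For each $j\ge1$ choose a polynomial function $f_j$ with $f_j(g_0)=1$ and $f_j(g_j)=0$. Their product is polynomial and takes the value $c_0$ on $x$. Hence $x\notin\bigcap I^k$. ∎

## 4 Proof of the Main Theorem

We deduce Theorem 4.1, stated in the introduction, from the following proposition, whose proof comes afterwards.

**Proposition 4.2.** *Let $\phi\colon A\to B$ be admissible and satisfy (a) or (b). Let $\Gamma$ be as in Proposition 3.1, and let $B\to\Gamma$ be a homomorphism with kernel $N$. Suppose that $a_1,\dots,a_r\in\phi^{-1}(N)$ and $\lambda_1,\dots,\lambda_r\in\mathbb ZB$ satisfy*
$$\sum\lambda_i[\phi(a_i)]=0\quad\text{in }N^{ab}.$$
*Then $\sum\lambda_i\,d(a_i)=0$ for every derivation $d\colon A\to\mathcal K\Gamma$, where $A$ acts through $\phi$.*

*Proof of Theorem 4.1.* Write $A_n=A^{(n)}_H$ and $B_n=B^{(n)}_H$. Assertion (1) says that $\phi^{-1}(B_n)=A_n$. This holds for $n=0$. Assume it for $n$, and put $\Gamma=B/B_n$ and $\mathcal K=\mathcal K\Gamma$. Then $A\to\Gamma$ has kernel $A_n$, and $\Lambda=\mathbb Z[A/A_n]$ is a subring of $\mathbb Z\Gamma$. We claim:

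> $(*)$ Classes $[a_1],\dots,[a_r]\in A_n^{ab}$ are independent over $\Lambda$ if and only if their images in $B_n^{ab}$ are independent over $\mathbb Z\Gamma$.

A nontrivial relation over $\Lambda$ maps to a nontrivial relation over $\mathbb Z\Gamma$. Conversely, suppose that the $[a_i]$ are independent and that $\sum\lambda_i[\phi(a_i)]=0$ with $\lambda_i\in\mathbb Z\Gamma$. For each $j$, Lemma 2.1 gives a derivation $d\colon A\to\mathcal K$ with $d(a_j)=1$ and $d(a_i)=0$ for $i\ne j$. Proposition 4.2, applied to lifts of the $\lambda_i$ to $\mathbb ZB$, gives $\lambda_j=0$. This proves $(*)$.

For $r=1$, $(*)$ says that an element $a\in A_n$ lies in $A_{n+1}$ exactly when $\phi(a)\in B_{n+1}$. Since $\phi^{-1}(B_{n+1})\subset A_n$, the induction is complete. Intersecting over $n$ gives the case $n=\omega$. This proves (1), and (3) follows.

In (2), injectivity follows from (1), and $(*)$ gives $\operatorname{rank}A_n^{ab}\le\operatorname{rank}B_n^{ab}$. Here $B$ is finitely generated, because a finitely related group with finite first Betti number is finitely generated. By Lemma 2.1, the reverse inequality will follow if $H^1(B;\mathcal K)\to H^1(A;\mathcal K)$ is injective.

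After subtracting a principal derivation, a class in the kernel is represented by a derivation $\delta$ with $\delta\phi=0$. Let $M$ be the finitely generated $\mathbb Q\Gamma$-module generated by $\delta(B)$. Modulo $I_\Gamma M$, the map $\delta$ is a homomorphism from $B$ to a rational vector space, and it kills $\phi(A)$. It is therefore zero, since $\phi$ is onto on $H_1(-;\mathbb Q)$. Thus $M=I_\Gamma M$, and $M=0$ by Proposition 3.1. ∎

It remains to prove Proposition 4.2. The hypothesis on $H_2$ is used through the next lemma.

**Lemma 4.3.** *Let $\phi\colon A\to B$ be admissible, and let $V$ be a $\mathbb QB$-module with $I_B^kV=0$ for some $k$. Then every derivation $A\to V$ equals $\delta\phi$ for some derivation $\delta\colon B\to V$.*

*Proof of Lemma 4.3.* Realize $\phi$ by an inclusion $X\subset Y$ of Eilenberg–MacLane complexes. Admissibility means that $H_2(Y,X;\mathbb Q)=0$. So $H^2(Y,X;-)$ vanishes on rational vector spaces with trivial action, such as $I_B^jV/I_B^{j+1}V$. The coefficient exact sequences give $H^2(Y,X;V)=0$, so $H^1(B;V)\to H^1(A;V)$ is onto. Principal derivations extend by their formula, and the lemma follows. ∎

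*Proof of Proposition 4.2.* Suppose first that $A$ and $B$ are finitely generated. Let $P$ be the image of $B$ in $\Gamma$, and let $M$ be the finitely generated $\mathbb QP$-module generated by $d(A)$. For each $k$, Lemma 4.3 gives a derivation $\delta\colon B\to M/I_P^kM$ such that $\delta\phi$ is the reduction of $d$. Since $\delta$ is $\mathbb ZB$-linear on $N^{ab}$, applying it to the given relation yields
$$\sum\lambda_i\,d(a_i)\in I_P^kM .$$
This holds for all $k$, so the sum is zero by Proposition 3.1.

In general, the given relation says that a certain product of conjugates of the $\phi(a_i)^{\pm1}$ equals a product of commutators of elements of $N$. This is one equation among finitely many elements. Suppose that $\phi$ is a direct limit of admissible maps $A'\to B'$ between finitely generated groups. Then these elements lift to a stage at which the equation already holds. The case just proved, applied to $B'\to B\to\Gamma$ and the pullback of $d$ to $A'$, gives the conclusion. We check that $\phi$ is such a limit in the two remaining cases.

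Let $A$ be finitely generated and $B=\langle T\mid R\rangle$ with $R$ finite. Then $B$ is the directed union of its free factors $B'=\langle T'\mid R\rangle$, where $T'\subset T$ is finite and large enough to express $R$ and generators of $\phi(A)$. Each $A\to B'$ is injective on $H_1(-;\mathbb Q)$ because $\phi$ is. It is onto on $H_2(-;\mathbb Q)$ because it equals $\phi$ followed by the retraction $B\to B'$.

In case (b), realize $\phi$ by a CW pair $(Y,X)$ with $H_2(Y,X;\mathbb Q)=0$ and no relative cells above dimension two. Consider the finite subcomplexes $Y'$ containing the base point for which $Y'$ and $X'=X\cap Y'$ are connected. Any finite subcomplex can be enlarged to one of these by adding edge paths, first in $Y$ and then in $X$. So $\phi$ is the direct limit of the maps $\pi_1X'\to\pi_1Y'$. As there are no relative 3-cells,
$$H_2(Y',X';\mathbb Q)\subset H_2(Y,X;\mathbb Q)=0 .$$
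Thus $X'\to Y'$ is injective on $H_1(-;\mathbb Q)$ and onto on $H_2(-;\mathbb Q)$. Since the natural map $H_2(Y';\mathbb Q)\to H_2(\pi_1Y';\mathbb Q)$ is onto, $\pi_1X'\to\pi_1Y'$ is admissible. ∎

**Remark 4.4.** Proposition 3.1 needs $M$ to be finitely generated. For $P=\langle t\rangle\cong\mathbb Z$, the module $M=\mathbb Q[t^{\pm1},(t-1)^{-1}]$ satisfies $I_PM=M$. This is the rational Alexander module of the group in [CH1, Remark 4.7], which shows that the hypothesis on $A$ in (a) cannot be dropped.

**Remark 4.5.** Proposition 3.1 fails for some PTFA groups. In the Klein bottle group $\langle t,a\mid tat^{-1}=a^{-1}\rangle$, the element $a-1$ lies in every power of the rational augmentation ideal. Our argument therefore bypasses the auxiliary result [CH1, Proposition 4.3] on arbitrary PTFA coefficient systems, and does not reprove it. The shortcut exists because the factors of Harvey's series are torsion-free as modules.
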